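\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathfrak M}
\newcommand{\D}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Determination of an elastic body from unknown interior sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Earthquakes occur inside an unknown isotropic elastic body. Their locations, times, moment tensors and time functions are unknown, and the ground motion is recorded on an arbitrarily small open patch of the free surface. We prove that if the sources are dense in location and vary in mechanism, then the recordings determine the shape of the body and, up to one constant factor, both Lam\'e parameters, the density and the damping. No convexity, simplicity, non-trapping or genericity is assumed, and one frequency is enough. In a damped body the waves of a Poisson process of sources may overlap at any rate and be mixed with unknown Gaussian noise: a single infinite record still determines the body almost surely. Sources confined to a layer below the patch determine that layer and the outcome of every controlled experiment performed on the part of the patch above it.
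\end{abstract}

\maketitle

\section{Introduction}

We consider the inverse problem of passive seismology, in which neither the planet nor its earthquakes are known. De Hoop, Ilmavirta, Lassas and Saksala~\cite{dHILS} studied a geometric model of this problem. They reconstructed a simple Riemannian manifold from the unlabeled arrival times of unknown interior sources, measured on the whole boundary. Their model has one wave speed and no density, and they showed by an example that arrival times on part of a non-convex boundary lose information.

In this paper we prove uniqueness for the elastic wave equation itself. The body is an arbitrary smooth isotropic solid with a free surface, and its shape is among the unknowns. Each source has its own unknown moment tensor and time function. The receivers occupy any open patch of the surface.

If the sources fill the body, their seismograms determine the body, all of its material parameters and the sources, up to a common constant factor that cannot be observed (Theorem~\ref{thm:whole}). If they fill only a zone that reaches the patch, the parameters are determined in that zone. The response to any force applied on the patch is then determined there as well (Theorem~\ref{thm:zone}). Both results follow from a statement at a single frequency, where each seismogram is known only up to a complex factor (Theorem~\ref{thm:freq}). For Poisson sources in a damped body the events need not be recorded separately, and one noisy record of their sum is enough (Theorem~\ref{thm:poisson}).

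By reciprocity, an earthquake acts as a strain meter inside the body. Its position, orientation and gain are unknown. The main step is to show that the Lam\'e system is rigid enough to calibrate these instruments: the only change of position and gain that takes the strains of all solutions in one medium to those in another is a M\"obius transformation with a constant gain. The patch then fixes the M\"obius transformation.

We use waveforms, which carry more information than the arrival times of~\cite{dHILS}. In return we recover the density, which arrival times do not see, and we need no assumption on the geometry of rays. Our results concern uniqueness, and we prove no stability estimates.

Section~\ref{sec:thm} contains the definitions and theorems, and Section~\ref{sec:disc} relates them to earlier work. The proofs are outlined in Section~\ref{sec:plan} and occupy the rest of the paper.

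\section{Definitions and theorems}\label{sec:thm}

\subsection{Seismogram data}

An \emph{elastic body} $B=(\Omega,\lambda,\mu,\rho,\gamma)$ is a bounded connected domain $\Omega\subset\R^3$ with smooth boundary, together with real functions in $C^\infty(\overline\Omega)$ satisfying
\[
\mu>0,\qquad 3\lambda+2\mu>0,\qquad \rho>0,\qquad \gamma\geq0
\]
on $\overline\Omega$. These are the Lam\'e parameters, the density and the damping. The body is \emph{damped} if $\gamma>0$ on $\overline\Omega$. The strain and the stress of a displacement $u$ are
\[
\eps(u)=\tfrac12(\nabla u+\nabla u^T),\qquad \sigma(u)=\lambda(\dv u)I+2\mu\eps(u),
\]
and $n$ is the outward unit normal.

We write $a\odot b=\frac12(a\otimes b+b\otimes a)$, and $M^\circ$ is the trace-free part of a matrix~$M$. Dots and colons denote bilinear products, also for complex arguments. Let $\M$ be the five-dimensional space of real symmetric trace-free $3\times3$ matrices, and $\M_\C$ its complexification.

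A \emph{source} is a triple $s=(p,m,w)$. It consists of a location $p\in\Omega$, a moment tensor $m\in\M\setminus\{0\}$, and a time function $w$, which is a nonzero finite real measure on $\R$ with support bounded from below. The origin time is part of $w$. The source generates the causal solution of
\begin{equation}\label{eq:wave}
\rho\,\p_t^2u+\gamma\,\p_tu-\dv\sigma(u)=-w(t)\dv(m\delta_p),\qquad \sigma(u)n|_{\p\Omega}=0.
\end{equation}
This is the standard point model of an earthquake~\cite{AR}. Permanent slip is covered by reading $u$ as the velocity and $w$ as the moment rate.

Fix a nonempty open set $\Gamma\subset\p\Omega$. The \emph{seismogram} $y_s$ of the source is the trace of $u$ on $\R\times\Gamma$. As the source is singular, we define it by transposition. For $\psi\in C_c^\infty(\R\times\Gamma;\R^3)$ let $V_\psi$ be the smooth solution of
\[
\rho\,\p_t^2V+\gamma\,\p_tV=\dv\sigma(V),\qquad \sigma(V)n|_{\p\Omega}=\psi,\qquad V=0\text{ for }t\ll0.
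\]
Then $y_s$ is the distribution given by the reciprocity formula
\begin{equation}\label{eq:recip}
\langle y_s,\psi(t-\cdot,\cdot)\rangle=\int_\R m:\eps(V_\psi)(t-t',p)\,dw(t').
\end{equation}

We will compare $B$ with a second body $B'$, all of whose objects carry a prime. The two bodies \emph{share} $\Gamma$ if it is an open subset of both boundaries and the outward normals agree on it.

Let $\D\subset\M$ be the set of unit double couples $\sqrt2\,a\odot b$, with $a,b$ orthonormal. These are the mechanisms of slip on a fault. We only use that $\D$ is a connected real-analytic submanifold that spans $\M$, so one may also take $\D$ to be the unit sphere of $\M$.

\begin{definition}
A set of sources, or of pairs $(p,m)$, is \emph{rich} in an open set $U\subset\Omega$ if there is a relatively open set $W\subset U\times\D$ such that the projection of $W$ is dense in $U$, and those pairs $(p,m/|m|)$ that lie in $W$ are dense in $W$.
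\end{definition}

Thus the mechanisms may stay as close as we like to a preferred orientation that depends on the location. A rich set can be countable.

\subsection{Precise determination}

\begin{theorem}\label{thm:whole}
Let $B$ and $B'$ be elastic bodies that share $\Gamma$, and let $S$ be a set of sources in $B$ that is rich in $\Omega$. Suppose that for every $s=(p,m,w)\in S$ there is a source $s'=(p',m',w')$ in $B'$ with $y'_{s'}=y_s$. Then $\Omega'=\Omega$, and there is a constant $c>0$ such that
\begin{enumerate}
\item $(\lambda',\mu',\rho',\gamma')=c\,(\lambda,\mu,\rho,\gamma)$, and
\item $p'=p$ and $m'\otimes w'=c\,m\otimes w$ for every $s\in S$.
\end{enumerate}
\end{theorem}

The constant cannot be removed, because multiplying \eqref{eq:wave} by $c$ does not change~$u$. It is fixed by the total mass, for instance.

A \emph{zone} is a connected open set $U\subset\Omega$ that contains all points of $\Omega$ near some point of $\Gamma$.

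\begin{theorem}\label{thm:zone}
In Theorem~\ref{thm:whole}, assume only that $S$ is rich in a zone $U$. Then $U\subset\Omega'$, claim (1) holds in $U$, and claim (2) holds for the sources located in $U$. Moreover,
\[
V'_\psi=c^{-1}V_\psi\quad\text{in }\R\times U\qquad\text{for all }\psi\in C_c^\infty(\R\times\Gamma;\R^3).
\]
\end{theorem}

In particular, earthquakes in an arbitrarily thin layer determine the dynamic Neumann-to-Dirichlet map on the part of $\Gamma$ above the layer, up to the factor $c$.

\subsection{Determination from one frequency}

We call $\zeta\in\C\setminus\R$ \emph{admissible} if $\Re\zeta>0$, or if $\Re\zeta=0$ and both bodies are damped. The second case describes a real frequency. Set $q=\rho\zeta^2+\gamma\zeta$ and
\begin{equation}\label{eq:P}
\begin{split}
Pv&=\dv\sigma(v)-qv\\
&=\mu\Delta v+(\lambda+\mu)\nabla\dv v+(\dv v)\nabla\lambda+2\eps(v)\nabla\mu-qv.
\end{split}
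\end{equation}
For $h\in H=C_c^\infty(\Gamma;\C^3)$, extended by zero, let $v_h$ solve $Pv_h=0$ with traction $\sigma(v_h)n=h$. This problem is uniquely solvable; see Section~\ref{sec:jets}. We write
\[
e_h=\eps(v_h)^\circ,\qquad \ell_{p,m}(h)=m:e_h(p)\quad(p\in\Omega,\ m\in\M_\C).
\]
By Green's formula, the linear form $\ell_{p,m}$ on $H$ is the displacement on $\Gamma$ caused by a time-harmonic source with location $p$ and moment tensor $m$.

\begin{theorem}\label{thm:freq}
Let $B$ and $B'$ share $\Gamma$, let $\zeta$ be admissible, and let $U\subset\Omega$ be a zone. Suppose that for a set of pairs $(p,m)$ that is rich in $U$, the form $\ell_{p,m}$ is a complex multiple of some $\ell'_{p',m'}$ with $p'\in\Omega'$ and $m'\in\M$. Then $U\subset\Omega'$, and there is a constant $c>0$ such that
\[
(\lambda',\mu',\rho',\gamma')=c\,(\lambda,\mu,\rho,\gamma)\quad\text{and}\quad v'_h=c^{-1}v_h\quad\text{in }U
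\]
for all $h\in H$. If $U=\Omega$, then $\Omega'=\Omega$.
\end{theorem}

\subsection{Determination from a single noisy record}

Let $B$ be damped. Let $\mathcal E$ be the standard Borel space of sources whose time function is supported in $[0,\infty)$. Let $\Pi$ be a $\sigma$-finite measure on $\mathcal E$ with
\begin{equation}\label{eq:moment}
\int_{\mathcal E}|m|\,\|w\|\,d\Pi<\infty,
\end{equation}
where $\|w\|$ is the total variation. Take a Poisson process $\{(t_k,s_k)\}$ on $\R\times\mathcal E$ with intensity $dt\otimes\Pi$. The \emph{record} is
\begin{equation}\label{eq:record}
y(t,x)=\sum_k y_{s_k}(t-t_k,x)+g(t,x).
\end{equation}
Here the noise $g$ is any Gaussian random distribution on $\R\times\Gamma$ that is stationary and mixing in time and independent of the sources. It may be zero. We call $(B,\Pi,g)$ a \emph{model}. The measure $\Pi$ may be infinite, in which case every time interval contains infinitely many events.

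\begin{theorem}\label{thm:poisson}
Let $(B,\Pi,g)$ and $(B',\Pi',g')$ be models whose bodies share $\Gamma$. Suppose that the sources of the first one are almost surely rich in a zone $U$. If the laws of the two records on $(0,\infty)\times\Gamma$ are not mutually singular, then $U\subset\Omega'$ and
\[
(\lambda',\mu',\rho',\gamma')=c\,(\lambda,\mu,\rho,\gamma)\quad\text{in }U
\]
for a constant $c>0$. If $U=\Omega$, then $\Omega'=\Omega$.
\end{theorem}

The proof recovers the law of the record from time averages. Hence one rule, which requires no knowledge of $\Pi$ or of the noise, recovers the body from almost every record. The sources are almost surely rich in $\Omega$ if, for example, every nonempty open subset of $\Omega\times\D$ has positive intensity.

\section{Discussion}\label{sec:disc}

\subsection{Inverse problems with interior sources and seismology}

\subsubsection{Travel time data}
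The distance functions from interior points to the boundary determine a compact Riemannian manifold~\cite{KKL}. Unknown origin times lead to distance differences, which were introduced by Lassas and Saksala~\cite{LS}. Ivanov~\cite{Iv} proved uniqueness from distance differences on the whole boundary without any convexity. Pavlechko and Saksala~\cite{PS} treated part of a strictly convex boundary with known origin times, and Lipschitz stability for a class of non-simple spaces is proved in~\cite{IKLSS}. The paper~\cite{dHILS}, which is our starting point, allows the arrivals of different sources to be mixed. It also gives explicit error bounds for finitely many sources and treats Poisson sources.

\subsubsection{Passive wave data}
The closest result known to us is due to Ilmavirta, Saksala, Tarikere and Uhlmann~\cite{ISTU}. They recover a scalar wave speed in $\R^n$ from an unlabeled collection of waves with delta initial data, by reduction to first arrival times, and they propose elastodynamics as a further problem. In that work the events are recorded separately, start at a known time and have a known time function. A Riemannian metric is recovered from a scalar wave driven by white noise in~\cite{HLOS}. Point sources are located in an unknown scalar medium in~\cite{Mor}. We know of no earlier theorem that determines the Lam\'e parameters and the density from unknown earthquakes.

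\subsubsection{Active elastic data}
With controlled boundary sources, the wave speeds and the density were recovered by Rachele~\cite{Ra1,Ra2} under geometric assumptions on the rays. The speeds were recovered under a convex foliation condition by Stefanov, Uhlmann and Vasy~\cite{SUV}; see~\cite{ISTU} for an account of later work. Theorem~\ref{thm:zone} reduces the imaging of the deep interior by shallow earthquakes to an active problem of this kind.

\subsubsection{Origins of the method}
The use of earthquakes as virtual seismometers is familiar in geophysics~\cite{Cur,Eul}. Identifying points by the values of solutions goes back to the Green's function embedding of~\cite{LTU} and the Poisson embedding of~\cite{LLS}. Coefficients are recovered from ratios of solutions in~\cite{BU} and from displacement fields in~\cite{BMU}, in both cases at known interior positions. Lemma~\ref{lem:runge} is a version of the Runge approximation theorem of Lax and Malgrange~\cite{Lax,Mal}. The new ingredients are the treatment of unknown positions and mechanisms, including sources near the free surface, and the rigidity statement of Proposition~\ref{prop:rigid}.

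\subsection{Discussion of technical assumptions}

\subsubsection{Sources}
Moment tensors are trace-free in both bodies, as is usual for tectonic events. We recover the parameters only where the sources are rich. The time functions are unrestricted.

\subsubsection{The medium}
Isotropy is used for unique continuation and in Proposition~\ref{prop:rigid}. The coefficients are smooth, so interfaces and fluid layers are not covered. Damping is needed only at real frequencies and in Theorem~\ref{thm:poisson}, where it makes the record stationary.

\subsubsection{Stability}
The proofs rely on unique continuation from $\Gamma$ and on infinitely many sources. We do not estimate the error of a reconstruction from a finite record.

\section{Plan of proofs}\label{sec:plan}

In Section~\ref{sec:jets} we show that the solutions $v_h$ take all jets allowed by the equation, independently at different points. It follows that $\ell_{p,m}$ determines $(p,m)$ continuously, even though some mechanisms become silent at the free surface. In Section~\ref{sec:match} this turns the matching of individual sources into a relation $e'_h\circ\Phi=Ae_h$, with a smooth map $\Phi$ and a smooth matrix field $A$.

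In Section~\ref{sec:rigid} we test this relation on solutions whose leading terms are powers of a complex null linear form. This shows that $\Phi$ is conformal and that $A$ is a constant multiple of the induced rotation. Section~\ref{sec:exact} identifies $\Phi$ by means of the boundary conditions and proves Theorems~\ref{thm:freq}, \ref{thm:whole} and~\ref{thm:zone}. In Section~\ref{sec:stoch} we extract the individual seismograms from the L\'evy measure of the record. The energy estimates are in Appendix~\ref{app}.

\section{Jets of solutions}\label{sec:jets}

Fix an admissible $\zeta$. On $\overline\Omega$ we have
\begin{equation}\label{eq:q}
\Re(\bar\zeta q)=|\zeta|^2(\rho\Re\zeta+\gamma)>0,\qquad \Im q=(2\rho\Re\zeta+\gamma)\Im\zeta\neq0.
\end{equation}
By Korn's inequality the traction problem for $P$ is elliptic and has index zero~\cite{McL}. A solution of $Pv=0$ with zero traction satisfies
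\[
\Re\zeta\int_\Omega\sigma(v):\overline{\eps(v)}+\int_\Omega\Re(\bar\zeta q)|v|^2=0,
\]
so it vanishes. The problem is therefore uniquely solvable, and the solution depends continuously on the data in the $C^\infty$ topology.

We recall unique continuation for the Lam\'e system; cf.~\cite{DR}.

\begin{lemma}\label{lem:ucp}
A distributional solution of $Pv=0$ in a connected open set that vanishes on a nonempty open subset vanishes identically.
\end{lemma}

\begin{proof}
The solution is smooth by ellipticity. Let $\theta=\dv v$. Equation~\eqref{eq:P} expresses $\Delta v$ in terms of $v$, $\nabla v$ and $\nabla\theta$. Its divergence expresses $(\lambda+2\mu)\Delta\theta+2\nabla\mu\cdot\Delta v$ in terms of the same quantities. Thus $Y=(v,\theta)$ satisfies $|\Delta Y|\leq C(|Y|+|\nabla Y|)$ locally, and Aronszajn's theorem~\cite{Ar} applies.
\end{proof}

A field is \emph{flat} on a set if it vanishes there to infinite order. Its \emph{leading term} at a point is the lowest nonzero homogeneous term of its Taylor series. If $Pv$ is flat at $p$, then the leading term of $v$ is annihilated by the frozen operator
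\[
L_p=\mu(p)\Delta+(\lambda(p)+\mu(p))\nabla\dv.
\]
For every real unit vector $n$ the matrix $\mu I+(\lambda+\mu)n\otimes n$ is invertible. It is the coefficient of $\p_n^2v$ in $Pv$ and of $\p_nv$ in $\sigma(v)n$. This gives two kinds of \emph{local models}.

\begin{enumerate}
\item[(a)] Let $p\in\Omega$. Solving recursively in one variable shows that $L_p$ maps homogeneous polynomial fields of degree $d$ onto those of degree $d-2$. Hence a polynomial field $Q$ of degree at most $d$ with $PQ=O(|x-p|^{d-1})$ extends, by terms of higher degree, to a formal solution. Borel's lemma gives a smooth field $v$, supported near $p$, with this Taylor series and with $Pv$ flat at $p$. In particular, we can prescribe any $2$-jet with $Pv(p)=0$, or any leading term annihilated by $L_p$.
\item[(b)] Let $b\in\p\Omega$, and let $\varphi$ be a smooth field on $\p\Omega$ supported near $b$. Require that $v=\varphi$ and $\sigma(v)n=0$ on $\p\Omega$, and that $Pv$ is flat on $\p\Omega$. These conditions determine all normal derivatives of $v$ recursively. Borel's lemma gives such a field supported near $b$.
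\end{enumerate}

\begin{lemma}\label{lem:runge}
Let $\Gamma_0\subset\Gamma$ be open and nonempty, and let $Z\subset\overline\Omega\setminus\overline{\Gamma_0}$ be finite. Choose a local model, possibly zero, at each point of $Z$. For every $k$ there is $h\in C_c^\infty(\Gamma_0;\C^3)$ such that $v_h$ has the same $k$-jet as the chosen model at each point of~$Z$.
\end{lemma}

\begin{proof}
We may give the models disjoint supports that avoid $\overline{\Gamma_0}$. Let $v$ be their sum. Let $f$ be a linear form on the $k$-jets at $Z$ that vanishes on every $v_h$ with $h$ supported in $\Gamma_0$. It suffices to prove that $f(v)=0$.

Push the boundary slightly outwards over a compact subset of $\Gamma_0$, to get a smooth domain $\Omega_1$ strictly containing $\Omega$. Extend the coefficients so that ellipticity and the first inequality of~\eqref{eq:q} persist. Let $GF$ be the solution of $P(GF)=F$ in $\Omega_1$ with zero traction. Define a distribution on $\Omega_1$ by $T(F)=f(GF)$.

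For $\phi\in C_c^\infty(\Omega_1\setminus Z)$ we have $T(P\phi)=f(\phi)=0$. As $P$ is formally symmetric, $PT=0$ in $\Omega_1\setminus Z$. If $F$ is supported in $\Omega_1\setminus\overline\Omega$, then $GF|_\Omega$ is one of the fields $v_h$ above, so $T(F)=0$. Lemma~\ref{lem:ucp} gives $T=0$ in $\Omega_1\setminus Z$.

The extension of $v$ by zero has zero traction on $\p\Omega_1$, so $v=G(Pv)$. The field $Pv$ is flat on $Z\cup\p\Omega_1$. It is therefore a limit in $C^\infty(\overline{\Omega_1})$ of fields in $C_c^\infty(\Omega_1\setminus Z)$, and so $f(v)=0$.
\end{proof}

Linear fields are annihilated by $L_p$. Thus for distinct points $p_1,\dots,p_r\in\Omega$ the map
\begin{equation}\label{eq:onto}
C_c^\infty(\Gamma_0;\C^3)\ni h\mapsto(e_h(p_1),\dots,e_h(p_r))\in\M_\C^r
\end{equation}
is onto. Consequently
\begin{equation}\label{eq:indep}
\sum_i\ell_{p_i,m_i}=0\quad\Longrightarrow\quad m_1=\dots=m_r=0.
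\end{equation}
At a boundary point, in contrast, every tangent vector $t$ satisfies
\begin{equation}\label{eq:shear}
2\mu\,e_h(n,t)=h\cdot t.
\end{equation}
So the mechanism $n\odot t$ is silent on the free surface outside $\Gamma$. The next lemma shows that large sources of this kind near the surface cannot imitate an interior source.

\begin{lemma}\label{lem:proper}
Let $(p_j,m_j)\in\Omega\times\M_\C$ for $j\geq0$, with $m_0\neq0$. If $\ell_{p_j,m_j}(h)\to\ell_{p_0,m_0}(h)$ for every $h\in H$, then $(p_j,m_j)\to(p_0,m_0)$.
\end{lemma}

\begin{proof}
It is enough to treat a subsequence along which $p_j\to b\in\overline\Omega$. We use only tractions $h$ supported in an open set $\Gamma_0\subset\Gamma$ whose closure avoids $b$. We first construct a smooth $\C^5$-valued function $\tilde e_h$ near $b$ with three properties:
\begin{enumerate}
\item[(i)] at each interior point, $\tilde e_h$ is the image of $e_h$ under a linear isomorphism that does not depend on $h$;
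\item[(ii)] $\tilde e_h(b)$ is a linear function of the $2$-jet of $v_h$ at $b$;
\item[(iii)] the map $h\mapsto\tilde e_h(b)$ is onto.
\end{enumerate}
If $b\in\Omega$, we take $\tilde e_h=e_h$ and use~\eqref{eq:onto}. If $b\in\p\Omega$, let $\delta$ be the distance to the boundary. Complete $n=-\nabla\delta$ to an orthonormal frame $t_1,t_2,n$ near $b$, and set
\[
\tilde e_h=\bigl(e_h(t_1,t_1),\ e_h(t_1,t_2),\ e_h(t_2,t_2),\ \delta^{-1}e_h(t_1,n),\ \delta^{-1}e_h(t_2,n)\bigr).
\]
This is smooth up to the boundary by~\eqref{eq:shear}, and (i) and (ii) hold.

To check (iii), use Cartesian coordinates centered at $b$ with axes $t_1,t_2,n$, and freeze $\lambda,\mu$ at $b$. Take a model of type (b) whose boundary values have the leading term $\varphi_0(x_1,x_2)$, of degree $d$. The leading term $Q$ of the model satisfies $L_bQ=0$ and has zero traction on $\{x_3=0\}$. A polynomial solution is determined by its Cauchy data, so $Q$ has degree $d$ and equals $\varphi_0$ on that plane. There the strains $\eps_{\alpha\beta}(Q)$ with $\alpha,\beta\in\{1,2\}$ are those of $\varphi_0$, and the condition $\sigma_{33}=0$ gives
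\[
\dv Q=\frac{2\mu}{\lambda+2\mu}(\eps_{11}+\eps_{22}).
\]
For $d=1$ the $\eps_{\alpha\beta}$ are arbitrary. The map $\eps_{\alpha\beta}\mapsto\eps_{\alpha\beta}-\frac13(\dv Q)\delta_{\alpha\beta}$ is invertible because $3\lambda+2\mu\neq0$. So the first three entries of $\tilde e_h(b)$ can be prescribed.

For $\varphi_0=(x_1^2,0,0)$ these three entries vanish. On $\{x_3=0\}$ we then have
\[
\sigma_{11}=\frac{8\mu(\lambda+\mu)}{\lambda+2\mu}\,x_1,\qquad\sigma_{12}=0,\qquad\p_2\sigma_{22}=0.
\]
The equations $\p_3\sigma_{\alpha3}=-\p_1\sigma_{\alpha1}-\p_2\sigma_{\alpha2}$ show that the fourth entry is nonzero and the fifth is zero. The choice $\varphi_0=(0,x_2^2,0)$ reverses their roles. Lemma~\ref{lem:runge} now gives (iii).

By (i), $\ell_{p_j,m_j}(h)=\tilde m_j\cdot\tilde e_h(p_j)$ for some $\tilde m_j\in\C^5$. Testing with five tractions for which the vectors $\tilde e_h(b)$ form a basis shows that $\tilde m_j$ is bounded. Suppose that $b\neq p_0$. Lemma~\ref{lem:runge} provides $h$ such that $v_h$ has zero $2$-jet at $b$ and $\ell_{p_0,m_0}(h)\neq0$. Then $\ell_{p_j,m_j}(h)\to0$ by (ii), a contradiction. Hence $b=p_0$. Now $m_j$ is bounded, and each of its limit points equals $m_0$ by~\eqref{eq:indep}.
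\end{proof}

\section{Matching of source points}\label{sec:match}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:freq}. Let $E_p=\{\ell_{p,m};\ m\in\M_\C\}$, which is five-dimensional by~\eqref{eq:indep}. Let
\[
O=\{p\in U;\ E_p=E'_{p'}\text{ for some }p'\in\Omega'\}.
\]
The point $p'$ is unique by~\eqref{eq:indep}, and we call it $\Phi(p)$. The equality $E_p=E'_{\Phi(p)}$ means that there is an invertible linear map $A(p)$ of $\M_\C$ with
\begin{equation}\label{eq:A}
e'_h(\Phi(p))=A(p)e_h(p)\quad\text{for all }h\in H.
\end{equation}

\begin{proposition}\label{prop:match}
The set $O$ is open and dense in $U$. The map $\Phi$ is a smooth local diffeomorphism, and $A$ is smooth.
\end{proposition}

\begin{proof}
Let $X$ be the set of $(p,m)\in U\times(\M_\C\setminus\{0\})$ for which $\ell_{p,m}=\ell'_{p',m'}$ with some \emph{partner} $(p',m')\in\Omega'\times\M_\C$. By Lemma~\ref{lem:proper}, applied in $B'$, the partner is unique and depends continuously on $(p,m)\in X$. So every point of $X$ has an open neighborhood $N$ such that the partners of $X\cap N$ lie in a compact subset of $\Omega'\times\M_\C$. Passing to limits shows that $X\cap N$ is closed in $N$. Therefore:
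\begin{equation}\label{eq:locclosed}
\text{if $X\cap Y$ is dense in a set $Y$, then it is relatively open in $Y$.}
\end{equation}

Suppose that $(p,m_1),\dots,(p,m_6)\in X$ and that any five of the $m_i$ are linearly independent. We claim that $p\in O$. There is a relation $\sum\alpha_im_i=0$ with all $\alpha_i\neq0$. The partners then satisfy $\sum\alpha_i\ell'_{p_i',m_i'}=0$. By~\eqref{eq:indep} in $B'$, the terms with $p_i'=p_1'$ sum to zero by themselves. By~\eqref{eq:indep} in $B$, so do the corresponding $\alpha_im_i$. This is only possible if all six points $p'_i$ coincide. Hence $E_p\subset E'_{p_1'}$, and the claim follows by dimension.

By richness and~\eqref{eq:locclosed}, $X\cap W$ is open and dense in $W$. Every proper subspace of $\M$ meets the connected analytic manifold $\D$ in a nowhere dense set. So every nonempty open subset of $\D$ contains six tensors as above. Thus $O$ contains the projection of $X\cap W$ and is dense in $U$.

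Since $X$ contains $O\times(\M_\C\setminus\{0\})$, it is dense in $U\times(\M_\C\setminus\{0\})$, and hence open by~\eqref{eq:locclosed}. The six-tensor argument then shows that $O$ is the projection of $X$. So $O$ is open, and $\Phi$ is continuous.

Fix $p\in O$ and choose $h_1,\dots,h_5$ such that the $e_{h_i}(p)$ form a basis of $\M_\C$. Near $p$ and $\Phi(p)$, respectively, we can write
\[
e_h=\sum_ic_i^h\,e_{h_i},\qquad e'_h=\sum_ic_i'^{\,h}\,e'_{h_i}
\]
with smooth coefficients. By~\eqref{eq:A}, $c_i^h=c_i'^{\,h}\circ\Phi$.

Given $\tau\in\R^3\setminus\{0\}$, choose $\xi\in\C^3$ with $\xi\cdot\xi=0$ and $\xi\cdot\tau\neq0$. The field $\xi(\xi\cdot(x-p))^2$ is annihilated by $L_p$, so it is the leading term of some $v_h$. Then $e_h(p)=0$ and $\p_\tau e_h(p)\neq0$, so some $\p_\tau c_i^h(p)$ is nonzero. The same argument applies in $B'$. Thus three of the real and imaginary parts of the functions $c_i'^{\,h}$ form a chart near $\Phi(p)$, which shows that $\Phi$ is smooth. The statement for $c_i^h$ shows that $d\Phi$ is injective. Finally, $A$ is smooth because $Ae_{h_i}=e'_{h_i}\circ\Phi$.
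\end{proof}

\section{Rigidity of the strain}\label{sec:rigid}

We use two classical facts~\cite{Re}. First, on a connected open subset of $\R^3$ the solutions of $\eps(K)^\circ=0$, called conformal Killing fields, form a ten-dimensional space of polynomials of degree at most two. Second, by Liouville's theorem every smooth conformal map of such a set is the restriction of a M\"obius transformation.

A vector $\xi\in\C^3\setminus\{0\}$ is \emph{null} if $\xi\cdot\xi=0$. In Taylor expansions, $x$ denotes the displacement from the base point.

\begin{lemma}\label{lem:lead}
Let $z$ be a smooth field with zero $2$-jet at a point. Suppose that $\eps(z)^\circ$ has the leading term $M(\eta\cdot x)^k$ there, where $\eta\in\C^3\setminus\{0\}$ and $k\geq3$. Then $z$ has the leading term $b(\eta\cdot x)^{k+1}$ for some $b\in\C^3$, and $M=(k+1)(b\odot\eta)^\circ$.
\end{lemma}

\begin{proof}
The leading term $z_0$ of $z$ has degree at least three, so it is not a conformal Killing field. Hence $\eps(z_0)^\circ=M(\eta\cdot x)^k$. If $\tau\in\C^3$ and $\tau\cdot\eta=0$, then $\p_\tau z_0$ is a homogeneous conformal Killing field of degree $k\geq3$, and so it vanishes. Thus $z_0$ is a function of $\eta\cdot x$.
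\end{proof}

\begin{lemma}\label{lem:test}
Let $p\in\Omega$, let $\xi$ be null, and let $a\neq0$ satisfy $a\cdot\xi=0$. Let $\Lambda$ be a linear map from $H$ to a finite-dimensional space. Then there are $h\in\ker\Lambda$ and $k\geq3$ such that $v_h$ has the leading term $a(\xi\cdot x)^{k+1}$ at $p$.
\end{lemma}

\begin{proof}
Each field $a(\xi\cdot x)^{k+1}$ is harmonic and divergence-free. By Lemma~\ref{lem:runge} it is the leading term of some $v_{h_k}$. A nontrivial finite linear combination of $h_3,h_4,\dots$ lies in $\ker\Lambda$. Normalize it so that its first nonzero coefficient is one.
\end{proof}

\begin{proposition}\label{prop:rigid}
On each component of $O$ the map $\Phi$ is a M\"obius transformation. Write $d\Phi=rR$ with $r>0$ and $R$ orthogonal. Then on each component there is a constant $\kappa\in\C\setminus\{0\}$ such that
\begin{equation}\label{eq:rigid}
e'_h\circ\Phi=\kappa\,R\,e_hR^T\quad\text{for all }h\in H.
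\end{equation}
\end{proposition}

\begin{proof}
\emph{Conformality.} Fix $p\in O$, a null vector $\xi$, and $a\neq0$ with $a\cdot\xi=0$. Apply Lemma~\ref{lem:test}, with $\Lambda(h)$ the $2$-jet of $v'_h$ at $\Phi(p)$. Then $e_h$ has the leading term $(k+1)(a\odot\xi)(\xi\cdot x)^k$. By~\eqref{eq:A}, the leading term of $e'_h$ at $\Phi(p)$ is
\[
(k+1)A(p)(a\odot\xi)\,(\eta\cdot x)^k,\qquad\eta=(d\Phi_p)^{-T}\xi.
\]
By Lemma~\ref{lem:lead}, $v'_h$ has the leading term $b(\eta\cdot x)^{k+1}$, where $(b\odot\eta)^\circ=A(p)(a\odot\xi)$. This term is annihilated by $L'_{\Phi(p)}$, so
\[
\mu'(\eta\cdot\eta)b+(\lambda'+\mu')(b\cdot\eta)\eta=0.
\]
The product with $\eta$ gives $(\eta\cdot\eta)(b\cdot\eta)=0$. Since $\mu'>0$, $\lambda'+\mu'>0$ and $b,\eta\neq0$, the displayed equation shows that if one factor vanishes, so does the other. Therefore
\begin{equation}\label{eq:null}
\eta\cdot\eta=0,\qquad b\cdot\eta=0,\qquad A(p)(a\odot\xi)=b\odot\eta.
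\end{equation}
The real map $(d\Phi_p)^{-T}$ thus preserves the null cone, so it is conformal. By Liouville's theorem $\Phi$ is M\"obius on each component of $O$.

\emph{The matrix $A$.} Let $\tilde AM=R^T(A(p)M)R$. As $\eta=r^{-1}R\xi$, equation~\eqref{eq:null} says that $\tilde A$ preserves the plane
\[
T_\xi=\{a\odot\xi;\ a\cdot\xi=0\}
\]
for every null $\xi$. Take a real orthonormal basis $t_1,t_2,\nu$ and put $\xi=t_1+it_2$. The four tensors $\xi\otimes\xi$, $\nu\odot\xi$, $\bar\xi\otimes\bar\xi$, $\nu\odot\bar\xi$ are linearly independent, so
\[
T_\xi+T_{\bar\xi}=\{M\in\M_\C;\ M(\nu,\nu)=0\}.
\]
Hence $(\nu\otimes\nu)^\circ$ is an eigenvector of the transpose of $\tilde A$ for every real unit vector~$\nu$. The eigenvalue is continuous in $\nu$ and takes finitely many values, so it is constant. These eigenvectors span $\M_\C$, and thus $\tilde A$ is a scalar. This proves~\eqref{eq:rigid} with a smooth nonvanishing function $\kappa$.

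\emph{The scalar $\kappa$.} Let $u_h=(d\Phi)^{-1}(v'_h\circ\Phi)$ be the pullback of the vector field $v'_h$. Twice the strain is the Lie derivative of the Euclidean metric, and $\Phi$ is conformal. Hence
\[
\eps(u_h)^\circ=R^T(e'_h\circ\Phi)R=\kappa e_h.
\]
The field $z_h=u_h-\kappa v_h$ therefore satisfies
\[
\eps(z_h)^\circ=-(\nabla\kappa\odot v_h)^\circ.
\]
Suppose that $\beta=\nabla\kappa(p)\neq0$. Take $\nu$ and $\xi=t_1+it_2$ as above. Apply Lemma~\ref{lem:test} with $a=\nu$ and with $\Lambda(h)$ the $2$-jet of $z_h$ at $p$. The matrix $\beta\odot\nu$ is nonzero and has rank at most two, so its trace-free part is nonzero. Thus $\eps(z_h)^\circ$ has the leading term $-(\beta\odot\nu)^\circ(\xi\cdot x)^{k+1}$.

Lemma~\ref{lem:lead} gives $(\beta\odot\nu)^\circ=(b\odot\xi)^\circ$ for some $b$. Evaluate both sides as bilinear forms on the pair $(\nu,\xi)$. Since $\nu\cdot\xi=\xi\cdot\xi=0$, this gives $\beta\cdot\xi=0$. The vectors $t_1+it_2$ span $\C^3$, so $\beta=0$, a contradiction.
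\end{proof}

\section{Exact determination}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
\emph{Step 1: $O=U$.} Let $O_0$ be a component of $O$. The M\"obius transformation $\Phi$ is bounded on $O_0$, so it is smooth near $\overline{O_0}$. It maps $\overline{O_0}$ into $\overline{\Omega'}$, and~\eqref{eq:rigid} holds on $\overline{O_0}$ by continuity. We claim that for $x\in\overline{O_0}$,
\begin{equation}\label{eq:iff}
x\in\Omega\quad\Longleftrightarrow\quad\Phi(x)\in\Omega'.
\end{equation}
Indeed, consider tractions supported in a fixed open subset of $\Gamma$ whose closure avoids $x$ and $\Phi(x)$. At an interior point their trace-free strains fill $\M_\C$ by~\eqref{eq:onto}. At the boundary they lie in a proper subspace by~\eqref{eq:shear}. So~\eqref{eq:rigid} implies~\eqref{eq:iff}.

It follows that every $x\in\overline{O_0}\cap U$ belongs to $O$, and hence to $O_0$. As $U$ is connected, $O_0=U$.

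\emph{Step 2: $\Phi$ is the identity.} Since $U$ is a zone, it contains a one-sided neighborhood of a nonempty open set $\Gamma_1\subset\Gamma$. By~\eqref{eq:iff}, $\Phi$ maps $\Gamma_1$ into $\p\Omega'$ and the inner side to the inner side. Thus $Rn(x)=n'(\Phi(x))$ for $x\in\Gamma_1$. For a tangent vector $t$ at $x$, equations~\eqref{eq:shear} and~\eqref{eq:rigid} give
\[
\frac{h(\Phi(x))\cdot Rt}{\mu'(\Phi(x))}=\kappa\,\frac{h(x)\cdot t}{\mu(x)}\quad\text{for all }h\in H.
\]
This forces $\Phi(x)=x$. The normals agree on $\Gamma$, so $d\Phi=I$ on $\Gamma_1$, and then
\begin{equation}\label{eq:kappa}
\kappa=\mu/\mu'\quad\text{on }\Gamma_1.
\end{equation}
A M\"obius transformation with two fixed points and identity differential at one of them is the identity, as one sees by sending the other one to infinity. So $\Phi$ is the identity and $U\subset\Omega'$. If $U=\Omega$, then~\eqref{eq:iff} gives $\p\Omega\subset\p\Omega'$. Thus $\Omega$ is open and closed in $\Omega'$, and $\Omega'=\Omega$.

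\emph{Step 3: the coefficients.} By~\eqref{eq:rigid}, the field $K_h=v'_h-\kappa v_h$ is a conformal Killing field on $U$. Hence $P'v_h=-\kappa^{-1}P'K_h$. For $p\in U$, the components of $P'v_h(p)$ are therefore linear forms in $h$ that factor through the map $h\mapsto K_h$, which has rank at most ten. Each of them depends only on the $2$-jet of $v_h$ at $p$. By Lemma~\ref{lem:runge}, nonzero forms of this kind at distinct points are linearly independent. So they vanish at all but at most ten points, and by continuity $P'v_h=0$ in $U$ for all $h$.

Every $2$-jet with $Pv(p)=0$ is the jet of some $v_h$. Consequently $P'v(p)=C(p)Pv(p)$ for all smooth $v$, with some matrix $C(p)$. We compare the terms in~\eqref{eq:P}.

The fields $v=a(\xi\cdot x)^2$ with real $a\perp\xi$ show that $C=cI$, where $c=\mu'/\mu$. Taking $a=\xi$ gives $\lambda'=c\lambda$. Linear fields with trace-free strain give $\nabla\mu'=c\nabla\mu$, so $\nabla c=0$. Constant fields give $q'=cq$. As $\zeta$ and $\zeta^2$ are linearly independent over $\R$, we get $\rho'=c\rho$ and $\gamma'=c\gamma$. By~\eqref{eq:kappa}, $\kappa=c^{-1}$.

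\emph{Step 4: $K_h=0$.} Write $K=K_h$. We now have $PK=0$ in $U$. Since $v_h$ and $v_h'$ both have traction $h$, we also have $\sigma(K)n=0$ on $\Gamma_1$. The function $\theta=\dv K$ is affine, and $\sigma(K)=k\theta I$ with $k=\lambda+\frac23\mu>0$. Thus
\[
qK=\nabla(k\theta)\ \text{ in }U,\qquad\theta=0\ \text{ on }\Gamma_1.
\]
Suppose that $\theta\not\equiv0$. Its real and imaginary parts are affine functions that vanish on a surface, so they are proportional. After multiplying $K$ by a constant we may assume that $\theta$ is real. Then $qK$ is real, and by~\eqref{eq:q} we have $\Re K=f\Im K$ with $f=-\Re q/\Im q$.

Both $\Re K$ and $\Im K$ are conformal Killing fields, so $(\nabla f\odot\Im K)^\circ=0$. By the rank argument used above, $\nabla f\odot\Im K=0$. As $\dv\Im K=0$, we get $\theta=\nabla f\cdot\Im K=0$, a contradiction. Hence $\theta=0$, and so $K=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:whole} and~\ref{thm:zone}]
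For Theorem~\ref{thm:whole} we put $U=\Omega$. Let $\Re\zeta>0$, and denote the Laplace transform in time by a hat. By Lemma~\ref{lem:decay} we may transform $V_\psi$. For $\psi=\chi(t)h(x)$ the result is $\hat\chi(\zeta)v_h$. Transforming~\eqref{eq:recip}, we see that $y_s=y'_{s'}$ implies
\begin{equation}\label{eq:laplace}
\hat w(\zeta)\,\ell_{p,m}=\hat w'(\zeta)\,\ell'_{p',m'}.
\end{equation}

Choose a countable subset of $S$ that is rich in $U$. Each $\hat w$ is holomorphic and not identically zero. So for a dense set of non-real $\zeta$ in the right half-plane, none of the countably many numbers $\hat w(\zeta)$ vanishes. For these $\zeta$, Theorem~\ref{thm:freq} applies. It proves the claims about the domains and the coefficients, and the constant $c=\mu'/\mu$ does not depend on $\zeta$.

It also gives $v_h'=c^{-1}v_h$ in $U$ for these $\zeta$, and then for all $\zeta$ with $\Re\zeta>0$ by continuity. Inverting the transform gives $V'_\psi=c^{-1}V_\psi$ in $\R\times U$ when $\psi$ is a product. The general case follows by linearity and density.

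Finally, let $s\in S$ be located in $U$. Then $\ell_{p,m}=c\,\ell'_{p,m}$. By~\eqref{eq:laplace} and~\eqref{eq:indep}, $p'=p$ and $\hat w'(\zeta)m'=c\,\hat w(\zeta)m$ for all $\zeta$ with $\Re\zeta>0$. This is claim~(2).
\end{proof}

\section{Stochastic determination}\label{sec:stoch}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $K\subset\R\times\Gamma$ be compact, and let $N$ be as in Lemma~\ref{lem:decay}. By that lemma and~\eqref{eq:recip},
\begin{equation}\label{eq:L1}
\int_\R\sup_\psi|\langle y_s(\cdot-t,\cdot),\psi\rangle|\,dt\leq C_K|m|\,\|w\|,
\end{equation}
where the supremum is over all $\psi$ supported in $K$ with $\|\psi\|_{C^N}\leq1$. By~\eqref{eq:moment} and Campbell's theorem~\cite{Ki}, the series~\eqref{eq:record} converges almost surely as a distribution. Fix a dense sequence $(\psi_j)$ of test functions. We identify a distribution with the sequence of its values on the $\psi_j$, which is a point of $\R^{\mathbb N}$.

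\emph{The record determines its law.} The Poisson process and the noise are independent and mixing under time shifts, so the record is stationary and ergodic. Suppose that the two records have different laws. Then some bounded continuous function of finitely many coordinates has different expectations under them. By Birkhoff's theorem, its averages over shifts into the future converge almost surely to these expectations. The limits depend only on the record for $t>0$, so the laws on $(0,\infty)\times\Gamma$ are mutually singular. Under our hypothesis the two records therefore have the same law.

\emph{The law determines the seismograms.} Let $\mathcal L$ be the image of $dt\otimes\Pi$ under the map
\[
\R\times\mathcal E\ni(t,s)\mapsto y_s(\cdot-t,\cdot)\in\R^{\mathbb N},
\]
and define $\mathcal L'$ in the same way. No seismogram is zero, since the left-hand side of~\eqref{eq:laplace} does not vanish identically. Let $\mathcal L_d$ be the projection of $\mathcal L$ to the first $d$ coordinates. By Campbell's theorem, these coordinates of the record have the characteristic function
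\[
\vartheta\mapsto\exp\Bigl(i\,a\cdot\vartheta-\tfrac12\vartheta\cdot\Sigma\vartheta+\int(e^{i\vartheta\cdot z}-1)\,d\mathcal L_d(z)\Bigr),
\]
where $a$ and $\Sigma$ are the mean and the covariance of the noise. Here $\int|z|\,d\mathcal L_d<\infty$ by~\eqref{eq:moment} and~\eqref{eq:L1}.

The L\'evy--Khintchine representation is unique~\cite[Theorem~8.1]{Sa}, so $\mathcal L_d=\mathcal L'_d$ on $\R^d\setminus\{0\}$ for every $d$. On each set $\{|z_j|>1/k\}\subset\R^{\mathbb N}$ the measures $\mathcal L$ and $\mathcal L'$ are finite and agree on cylinder sets, so they agree there. These sets cover $\R^{\mathbb N}\setminus\{0\}$, and hence $\mathcal L=\mathcal L'$.

The set of all seismograms of sources in $B'$ is a Borel image of a standard Borel space, so it is universally measurable. It carries $\mathcal L'$, and therefore also $\mathcal L$. Thus, almost surely, every seismogram $y_{s_k}(\cdot-t_k,\cdot)$ in the first model is the seismogram of a source in $B'$. Choose a realization for which this holds and the sources are rich in $U$. Theorem~\ref{thm:zone}, or Theorem~\ref{thm:whole} when $U=\Omega$, completes the proof.
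\end{proof}

\appendix

\section{Energy decay}\label{app}

\begin{lemma}\label{lem:decay}
There is $\alpha\geq0$, positive if $B$ is damped, with the following property. For every compact $K\subset\R\times\Gamma$ there are $C$ and $N$ such that
\[
\sup_{\overline\Omega}|\eps(V_\psi)(t,\cdot)|\leq C\|\psi\|_{C^N}e^{-\alpha t}
\]
for all $t\in\R$ and all $\psi$ supported in $K$. Moreover, $V_\psi$ and its time derivatives grow at most linearly in $H^3(\Omega)$.
\end{lemma}

\begin{proof}
Write $V=V_\psi$. Subtracting a smooth field with traction $\psi$ and using the standard energy estimates bounds $V$ and its derivatives on bounded time intervals in terms of a $C^N$ norm of $\psi$. Also, $V$ vanishes before the traction starts. So it suffices to consider times after it has ended. Then the energy
\[
E[V]=\tfrac12\int_\Omega\rho|\p_tV|^2+\sigma(V):\eps(V)
\]
satisfies $\frac d{dt}E[V]=-\int_\Omega\gamma|\p_tV|^2\leq0$.

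Let $V^\perp$ be the component of $V$ that is $L^2$-orthogonal to the infinitesimal rigid motions. Korn's inequality gives $\|V^\perp\|_{H^1}\leq C\|\eps(V)\|_{L^2}$. By the equation,
\begin{align*}
\frac d{dt}\int_\Omega\rho\,\p_tV\cdot V^\perp
&=\int_\Omega\rho\,\p_tV\cdot\p_tV^\perp-\gamma\,\p_tV\cdot V^\perp-\sigma(V):\eps(V)\\
&\leq C\|\p_tV\|_{L^2}^2-\tfrac12\int_\Omega\sigma(V):\eps(V).
\end{align*}
If $B$ is damped and $\delta>0$ is small, then $F=E[V]+\delta\int_\Omega\rho\,\p_tV\cdot V^\perp$ is comparable to $E[V]$ and satisfies $\frac d{dt}F\leq-2\alpha F$ for some $\alpha>0$. So in all cases $E[V]=O(e^{-2\alpha t})$, with $\alpha=0$ if $B$ is not damped.

The same holds for every time derivative of $V$. By Korn's inequality, $\p_tV$ and $\p_t^2V$ are $O(e^{-\alpha t})$ in $H^1$. Elliptic regularity for $\dv\sigma(V^\perp)=\rho\,\p_t^2V+\gamma\,\p_tV$ with zero traction gives the same bound for $V^\perp$ in $H^3(\Omega)\subset C^1(\overline\Omega)$. This proves the estimate, as $\eps(V)=\eps(V^\perp)$. The rigid part of $V$ has bounded velocity, so it grows at most linearly. The time derivatives are treated in the same way.
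\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} K. Aki and P. G. Richards. \emph{Quantitative Seismology}. 2nd ed., University Science Books, 2002.
\bibitem{Ar} N. Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.} 36, 1957.
\bibitem{BMU} G. Bal, F. Monard, and G. Uhlmann. Reconstruction of a fully anisotropic elasticity tensor from knowledge of displacement fields. \emph{SIAM J. Appl. Math.} 75, 2015.
\bibitem{BU} G. Bal and G. Uhlmann. Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions. \emph{Comm. Pure Appl. Math.} 66, 2013.
\bibitem{Cur} A. Curtis, H. Nicolson, D. Halliday, J. Trampert, and B. Baptie. Virtual seismometers in the subsurface of the Earth from seismic interferometry. \emph{Nature Geoscience} 2, 2009.
\bibitem{dHILS} M. V. de Hoop, J. Ilmavirta, M. Lassas, and T. Saksala. Stable reconstruction of simple Riemannian manifolds from unknown interior sources. \emph{Inverse Problems} 39, 095002, 2023. arXiv:2102.11799.
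\bibitem{DR} B. Dehman and L. Robbiano. La propri\'et\'e du prolongement unique pour un syst\`eme elliptique. Le syst\`eme de Lam\'e. \emph{J. Math. Pures Appl.} 72, 1993.
\bibitem{Eul} T. Eulenfeld. Toward source region tomography with inter-source interferometry: Shear wave velocity from 2018 West Bohemia swarm earthquakes. arXiv:2003.11938.
\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen, and T. Saksala. Correlation based passive imaging with a white noise source. \emph{J. Math. Pures Appl.} 116, 2018.
\bibitem{IKLSS} J. Ilmavirta, A. Kykk\"anen, M. Lassas, T. Saksala, and A. Shedlock. Lipschitz stability of travel time data. arXiv:2410.16224.
\bibitem{ISTU} J. Ilmavirta, T. Saksala, A. Tarikere, and G. Uhlmann. Determination of wave speed from point sources. arXiv:2609.06225.
\bibitem{Iv} S. Ivanov. Distance difference functions on non-convex boundaries of Riemannian manifolds. arXiv:2008.13153.
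\bibitem{KKL} A. Katchalov, Y. Kurylev, and M. Lassas. \emph{Inverse Boundary Spectral Problems}. Chapman \& Hall/CRC, 2001.
\bibitem{Ki} J. F. C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.
\bibitem{LLS} M. Lassas, T. Liimatainen, and M. Salo. The Poisson embedding approach to the Calder\'on problem. \emph{Math. Ann.} 377, 2020.
\bibitem{LS} M. Lassas and T. Saksala. Determination of a Riemannian manifold from the distance difference functions. arXiv:1510.06157.
\bibitem{LTU} M. Lassas, M. Taylor, and G. Uhlmann. The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary. \emph{Comm. Anal. Geom.} 11, 2003.
\bibitem{Lax} P. D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. \emph{Comm. Pure Appl. Math.} 9, 1956.
\bibitem{Mal} B. Malgrange. Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution. \emph{Ann. Inst. Fourier} 6, 1956.
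\bibitem{McL} W. McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.
\bibitem{Mor} A. Moradifam. Localization of sparse passive sources with unknown wave speed from low-frequency boundary data. arXiv:2611.39884.
\bibitem{PS} E. Pavlechko and T. Saksala. Uniqueness of the partial travel time representation of a compact Riemannian manifold with strictly convex boundary. arXiv:2201.01887.
\bibitem{Ra1} L. Rachele. An inverse problem in elastodynamics: uniqueness of the wave speeds in the interior. \emph{J. Differential Equations} 162, 2000.
\bibitem{Ra2} L. Rachele. Uniqueness of the density in an inverse problem for isotropic elastodynamics. \emph{Trans. Amer. Math. Soc.} 355, 2003.
\bibitem{Re} Yu. G. Reshetnyak. \emph{Stability Theorems in Geometry and Analysis}. Kluwer, 1994.
\bibitem{Sa} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
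\bibitem{SUV} P. Stefanov, G. Uhlmann, and A. Vasy. Local recovery of the compressional and shear speeds from the hyperbolic DN map. \emph{Inverse Problems} 34, 2018.
\end{thebibliography}

\end{document}
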